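\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{eje}[prop]{Example}
\newtheorem{obs}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\law}{\operatorname{law}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\eps}{\varepsilon}

\title{The Lyapunov spectrum classifies the derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Lyapunov spectrum and the group of periods of a cookie-cutter map form a complete invariant for almost Borel isomorphism of its derivative cocycle. The spectra also decide when one such cocycle embeds in another.
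\end{abstract}

\maketitle

\section{Introduction}

The Lyapunov spectrum of an expanding map gives the Hausdorff dimension of the set of points with a prescribed Lyapunov exponent. Weiss \cite{w} proved that for conformal repellers it is real analytic. Iommi and Kiwi \cite{ik} found that it need not be concave, and asked what an inflection point says about the corresponding equilibrium measure. Jenkinson, Pollicott and Vytnova \cite{jpv} then showed that the number of inflection points is unbounded. Behind these questions there is a more basic one: what does the spectrum know about the map?

Barreira, Pesin and Schmeling \cite{bps} proposed to classify dynamical systems by their multifractal spectra, and did so for linear maps with two branches. Pollicott and Weiss \cite{pw} showed that a typical potential of finite range is determined by its pressure function, up to natural equivalence. In general, however, systems with equal spectra need not be equivalent by a homeomorphism \cite{pw,bs,na}. Our aim is to identify an equivalence relation that the Lyapunov spectrum does classify, with no assumption of linearity or genericity. It turns out to be Borel conjugacy of the derivative, simultaneously for all invariant measures.

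A {\sf cookie-cutter map} $T$ is defined on $d\ge 2$ disjoint closed subintervals of $[0,1]$, sends each of them onto $[0,1]$, is of class $C^{1+\epsilon}$, and satisfies $|T'|>1$. The Lyapunov exponents $\lim \frac1n\log|(T^n)'(x)|$ of the points of its repeller fill an interval $[\alpha_{\min},\alpha_{\max}]$, which we always assume is not a point. The {\sf Lyapunov spectrum} $L(\alpha)$ is the Hausdorff dimension of the set where the exponent is $\alpha$.

By a {\sf cocycle} $(Z,R,f)$ we mean an automorphism $R$ of a standard Borel space $Z$ together with a Borel function $f:Z\to\R$. An invariant Borel set is {\sf full} if it has measure one for every invariant probability measure. An (almost Borel) {\sf embedding} of $(Z,R,f)$ in $(Z',R',f')$ is a Borel injection $\pi$, defined on a full set, such that
\[
\pi\circ R=R'\circ\pi \qquad\text{and}\qquad f'\circ\pi=f+u\circ R-u
\]
for some Borel function $u$. It is an {\sf isomorphism} if its image is full.

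The natural extension of $T$ is the shift $S$ on $\Sigma=\{1,\dots,d\}^{\Z}$, and $\log|T'|$ lifts to a H\"older function $\varphi$ on $\Sigma$. Let $\Sigma^\circ$ be the set of non-periodic points with exponent in $(\alpha_{\min},\alpha_{\max})$. We call $(\Sigma^\circ,S,\varphi)$ the {\sf derivative cocycle} of $T$. An isomorphism of derivative cocycles is thus a conjugacy which obeys the chain rule, with $e^u$ in the role of its derivative. It preserves the entropy and the exponent of every ergodic measure. The {\sf group of periods} $G(T)$ is the closed subgroup of $\Z\times\R$ generated by the pairs $(n,\log|(T^n)'(x)|)$ with $T^nx=x$.

\begin{introtheorem}\label{A}
Let $T_1$ and $T_2$ be cookie-cutter maps with Lyapunov spectra $L_1$ and $L_2$. Their derivative cocycles are isomorphic if and only if
\[
L_1=L_2 \qquad\text{and}\qquad G(T_1)=G(T_2).
\]
\end{introtheorem}

We have $G(T)=\Z\times\R$ unless $\log|T'|$ is cohomologous to a locally constant function with values in an arithmetic progression (Lemma~\ref{periods}). Outside this exceptional class, the Lyapunov spectrum alone is a complete invariant. We stress that the isomorphism is only Borel, that it acts on natural extensions, and that it leaves out the periodic orbits and the two extreme level sets.

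The proof uses the thermodynamic formalism, for which we refer to \cite{pp,w}. Let $(\Sigma,S)$ be any mixing two-sided subshift of finite type, and let $\varphi$ be a H\"older function which is not cohomologous to a constant. Write $\varphi_n=\sum_{i=0}^{n-1}\varphi\circ S^i$, and define $\alpha_{\min}$, $\alpha_{\max}$, $\Sigma^\circ$ and $G(\varphi)$ as above. For $\alpha\in(\alpha_{\min},\alpha_{\max})$, there is a unique measure $\mu_\alpha$ of largest entropy among the invariant measures with $\int\varphi\,d\mu=\alpha$. It is the equilibrium measure of $-t\varphi$ for some $t=t_\alpha$, and it varies continuously with $\alpha$. The {\sf entropy spectrum} $H(\alpha)=h(\mu_\alpha)$ is positive and real analytic. If $\sigma^2>0$ is the asymptotic variance of $\varphi$ for $\mu_\alpha$, then
\begin{equation}\label{formulas}
H'(\alpha)=t_\alpha,\qquad H''(\alpha)=-1/\sigma^2 .
\end{equation}
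For a cookie-cutter map $L$ is continuous and $L(\alpha)=H(\alpha)/\alpha$.

A cocycle that embeds in $(\Sigma,S,\varphi)$ has no measure above the graph of $H$. Our second theorem says that everything below the graph does embed.

\begin{introtheorem}\label{B}
Let $(Z,R,f)$ be a cocycle without periodic points such that $(1,f(z))\in G(\varphi)$ for all $z$. Suppose that every ergodic invariant probability measure $\nu$ satisfies
\[
f\in L^1(\nu),\qquad \int f\,d\nu\in(\alpha_{\min},\alpha_{\max}),\qquad h(\nu)<H\Big(\int f\,d\nu\Big).
\]
Then $(Z,R,f)$ embeds in $(\Sigma,S,\varphi)$.
\end{introtheorem}

On the graph itself there is exactly one more obstruction. It gives a dynamical meaning to the second derivative of the spectrum.

\begin{introcorollary}\label{C}
Let $T_1$ and $T_2$ be cookie-cutter maps with $G(T_1)=G(T_2)$. The derivative cocycle of $T_1$ embeds in that of $T_2$ if and only if the following hold:
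\begin{enumerate}
\item the domain of $L_1$ is contained in that of $L_2$, and $L_1\le L_2$ on it;
\item $L_1''(\alpha)=L_2''(\alpha)$ at every interior point $\alpha$ of the domain of $L_1$ where $L_1(\alpha)=L_2(\alpha)$.
\end{enumerate}
\end{introcorollary}

We prove Theorem~\ref{A} and Corollary~\ref{C} for H\"older functions on arbitrary mixing subshifts of finite type, with $H$ in place of $L$. They also hold for mixing conformal repellers, such as hyperbolic Julia sets (Remark~\ref{conformal}). As for the problem of Iommi and Kiwi, Example~\ref{ex} shows that no isomorphism invariant of an equilibrium measure, even taken together with the derivative, detects an inflection point.

The closest earlier work is that of Hochman \cite{ho}. He showed that entropy classifies the non-periodic parts of mixing subshifts of finite type on full sets; see \cite{bb} for Markov shifts and surface diffeomorphisms. We follow his scheme, which combines an embedding theorem, Ornstein's theorem and a Cantor--Bernstein argument. We also use his embedding theorem. The main difficulty is to replace Ornstein's theorem by a statement that controls a real cocycle and is Borel in $\alpha$ (Proposition~\ref{ornstein}). Rudolph \cite{ru2} developed an isomorphism theory for cocycles with values in compact groups, and Aaronson and Keane \cite{ak} studied isomorphisms of random walks. The pressure function and groups of periodic weights also appear as invariants of Markov chains under codes with finite expected length \cite{ps,sc}.

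Several of our tools are borrowed. These are the category method of Burton and Rothstein (see \cite{bks}), the dyadic scheme of Koml\'os, Major and Tusn\'ady \cite{kmt}, and Marton's coupling \cite{ma}. The successive corrections in the proof of Theorem~\ref{B} are in the spirit of \cite{ru1,sl}.

It is natural to ask what replaces Theorem~\ref{A} for parabolic maps, where the variance may be infinite. One may also ask when the isomorphism can be chosen continuous on a full set.

Section~\ref{inv} introduces the invariants, and Section~\ref{below} proves Theorem~\ref{B}. Section~\ref{on} deals with the equilibrium measures. Theorem~\ref{A} and Corollary~\ref{C} are proved in Section~\ref{class}.

\section{The invariants}\label{inv}

Let $\Gamma$ be the closed subgroup of $\R$ generated by the differences $\varphi_n(x)-\varphi_n(y)$, where $n\ge1$ and both $x$ and $y$ are fixed by $S^n$.

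\begin{lema}\label{periods}
Either $\Gamma=\R$ or $\Gamma=\omega\Z$ with $\omega>0$. There is $a\in\R$ such that $G(\varphi)=\{(n,s): s-na\in\Gamma\}$ and $\varphi-a$ is H\"older cohomologous to a $\Gamma$-valued H\"older function of the coordinates $x_i$, $i\le0$.
\end{lema}

\begin{proof}
If $\Gamma=\R$, take $a=0$ and apply Sinai's lemma \cite[Chapter 1]{pp} to $S^{-1}$.

Otherwise, let $c(n)\in\R/\Gamma$ be the common value of $\varphi_n$ on the fixed points of $S^n$. It is defined for all large $n$, and $mc(n)=c(mn)=nc(m)$. Fix a large $n$ and let $a$ represent $c(n+1)-c(n)$. Then, modulo $\Gamma$,
\[
ma=(n+1)c(m)-nc(m)=c(m)
\]
whenever $c(m)$ is defined. By Liv\v sic's theorem, $\varphi-a$ is a H\"older coboundary modulo $\Gamma$. The transfer function lifts to $\R$ because $\Sigma$ is totally disconnected. So $\varphi-a$ is cohomologous to a continuous $\Gamma$-valued function, and in particular $\Gamma\neq\{0\}$. This function is locally constant, and we compose it with a power of $S^{-1}$.

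In both cases $G(\varphi)$ lies in the stated group, contains $\{0\}\times\Gamma$ and projects onto $\Z$. So the two groups coincide.
\end{proof}

\begin{lema}\label{necessary}
Let $\mu$ and $\nu$ be equilibrium measures of H\"older potentials on mixing subshifts of finite type $\Sigma$ and $\Sigma'$, and let $\varphi$ and $\psi$ be H\"older. Suppose that $\pi:(\Sigma,\mu)\to(\Sigma',\nu)$ is a measure-theoretic isomorphism with $\psi\circ\pi=\varphi+u\circ S-u$, where $u$ is measurable. Then $\varphi$ and $\psi$ have the same mean and the same asymptotic variance, and $G(\varphi)=G(\psi)$.
\end{lema}

\begin{proof}
The sequence $\psi_n\circ\pi-\varphi_n=u\circ S^n-u$ is tight. The ergodic theorem and the central limit theorem give the first two assertions.

The function $e^{i(s+\tau\varphi)}$ is a measurable multiplicative coboundary if and only if it is a H\"older one \cite{pp2}. By Liv\v sic's theorem this means that the character $(s,\tau)$ annihilates $G(\varphi)$. Hence $G(\varphi)$ and $G(\psi)$ have the same annihilator.
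\end{proof}

In Sections~\ref{below} and~\ref{on} we subtract the same constant $a$ from all the cocycles involved. By Lemma~\ref{periods} we may then assume that they take values in $\Gamma$, and that the H\"older ones depend only on the coordinates $i\le0$. There are then $V>0$ and $\theta\in(0,1)$ such that, for all $k,n\geq0$,
\begin{equation}\label{dist}
x_{[-k,n)}=y_{[-k,n)}\quad\Longrightarrow\quad|\varphi_n(x)-\varphi_n(y)|\le V\theta^k .
\end{equation}
All words are admissible. For a word $w$ we fix a point $x$ in the cylinder $[w]$ and put $\varphi[w]=\varphi_{|w|}(x)$. Thus $|\varphi[ww']-\varphi[w]-\varphi[w']|\le2V$.

\section{Measures below the spectrum}\label{below}

We now prove Theorem~\ref{B}. Each orbit of $R$ will be covered by tiles of two kinds. Most tiles record the orbit and follow the sums of $f$ roughly. The others, called holes, are rare and correct the remaining error.

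The first lemma is a Borel form of a classical fact (compare \cite{ko}).

\begin{lema}\label{clip}
Let $\tau_-<\tau_+$ belong to $\Gamma$, and let $(Z,R,g)$ be a $\Gamma$-valued cocycle. Suppose that for every ergodic measure $g$ is integrable, with mean in $(\tau_-,\tau_+)$. Then, on a full set, $g$ is Borel cohomologous to a function with values in $\Gamma\cap[\tau_-,\tau_+]$.
\end{lema}

\begin{proof}
The function $u=\sup_{n\ge0}(g_n-n\tau_+)$ is finite on a full set, and it satisfies $u=\max(0,\,g-\tau_++u\circ R)$. Hence
\[
g':=g+u\circ R-u=\min(g+u\circ R,\ \tau_+).
\]
This function lies between $\min(g,\tau_+)$ and $\tau_+$, so it is integrable. It has the same means as $g$, since an integrable coboundary has mean zero. Now put $v=\sup_{n\ge0}(n\tau_--g'_n)$. Then $g'-v\circ R+v=\max(g'-v\circ R,\ \tau_-)$ is as required.
\end{proof}

Fix a periodic point $q\in\Sigma$ of least period $p$. A {\sf loop} is a word that starts with $q_0$ and can be followed by $q_0$. Loops can be concatenated freely.

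\begin{lema}\label{tune}
Given $B,\eps>0$, there are loops $c^0,\dots,c^s$ of equal length with the following property. For each $\Delta\in\Gamma\cap[-B,B]$ there is $i$ such that, in any point of $\Sigma$, replacing an occurrence of $c^0$ by $c^i$ changes the sum of $\varphi$ over any interval containing it by a number within $\eps$ of $\Delta$.
\end{lema}

\begin{proof}
Let $x,y$ be fixed by $S^n$, and put $X=x_{[0,n)}$ and $Y=y_{[0,n)}$. Choose connecting words $e,e',e''$ such that
\[
eX^{k}e'Y^{k+1}e''\qquad\text{and}\qquad eX^{k+1}e'Y^{k}e''
\]
are loops for all $k\geq1$. Replace the first by the second. By \eqref{dist}, the added copy of $X$ contributes $\varphi_n(x)+O(\theta^k)$ and the removed copy of $Y$ contributed $\varphi_n(y)+O(\theta^k)$. The remaining terms match up to a total error $O(\theta^k)$.

Choose a finite set which is $\eps/2$-dense in $\Gamma\cap[-B,B]$ and consists of finite sums of differences $\varphi_n(x)-\varphi_n(y)$. Let $c^0$ be a concatenation containing one loop of the first kind for each term of each sum, with $k$ large. To obtain $c^i$, switch the loops that belong to the $i$-th sum.
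\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
\emph{Step 1: tiles.} A {\sf run} of $x\in\Sigma$ is a maximal interval, of length at least $p$, on which $x$ agrees with a given shift of $q$. Distinct runs share fewer than $p$ places. A run $J$ is {\sf hidden} if there is a run $J'$ such that $J$ ends after $J'$, by at most $|J'|$ places.

Let $Q=q_{[0,p)}$ and fix a loop $v$ which is not a subword of $q$. No run contains a copy of $v$. In the loop $vQ^iv$, the run that contains $Q^i$ has length $\rho=ip+\mathrm{const}$. Denote this loop by $M_\rho$. We only use lengths $\rho>4(p+|v|)$, and we split them into disjoint infinite sets $\mathcal R_1,\mathcal R_2,\dots$

A {\sf tile} is a loop $M_\rho\, c\, v^{\rho+1}$, where the {\sf content} $c$ is a loop whose subwords of length at least $\rho-2|v|$ do not occur in $q$. The run of length $\rho$ in $M_\rho$ is the {\sf head} of the tile. In a concatenation of tiles, every run is of one of three types:
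\begin{itemize}
\item a head;
\item a run that meets a content, leaves it by fewer than $|v|$ places on each side, and is shorter than the head of that tile;
\item a run of length less than $p+2|v|$.
\end{itemize}
Heads are never hidden. Indeed, the final word $v^{\rho+1}$ protects later heads from runs of the first two types, and runs of the third type are too short. On the other hand, if $|c|+2|v|<\rho$, then every run that meets $c$ is hidden by the head.

\smallskip
\emph{Step 2: pieces.} The ergodic decomposition, the entropy and the mean are Borel. So a full subset of $Z$ splits into invariant Borel sets $Z_1,Z_2,\dots$, each with the following property. There are $\alpha_-<\beta_-<\beta_+<\alpha_+$ in $(\alpha_{\min},\alpha_{\max})$ and $0<h_0<h_1<\min H(\alpha_\pm)$ such that the ergodic measures on $Z_j$ have entropy at most $h_0$, and their means lie in a compact subset of $(\beta_-,\beta_+)$.

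We embed $Z_j$ using only head lengths in $\mathcal R_j$. Throughout, we pass to full subsets without further mention.

Take $r\in\mathcal R_j$ large. Put $N=r^2$ and $K=\lceil e^{Nh_1}\rceil$, and choose $\tau_\pm=N\beta_\pm+O(1)$ in $\Gamma$. For each label in $\{1,\dots,K\}$, each sign, and each of the lengths $N$ and $N+1$, we choose a {\sf code tile} $W$ with head length $r$. We require that the first $N$ symbols of $W$ determine its label, and that
\begin{equation}\label{signs}
\varphi[W]\le\tau_--2V\ \text{ for the sign }-,\qquad \varphi[W]\ge\tau_++2V\ \text{ for the sign }+.
\end{equation}
To find them, consider words of a suitable length $N-O(r)$ which are typical for $\mu_{\alpha_\pm}$. Their sums are $N\alpha_\pm+o(N)$. Those containing a subword of $q$ of length at least $r/2$ have total measure $O(Ne^{-cr})$ for some $c>0$. By the Shannon--McMillan--Breiman theorem, more than $K$ typical words remain for each sign. We complete them to contents of the right lengths with connecting words of bounded length.

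Put $B=(N+1)\|\varphi\|_\infty+\max|\tau_\pm|+4V$ and $\eps_k=2^{-k}$. For each $k\ge1$, Lemma~\ref{tune} with parameters $B+2$ and $\eps_k$ gives loops $c^i_k$. Choose $r<\rho_1<\rho_2<\cdots$ in $\mathcal R_j$ with $\rho_k>|c_k^0|+2|v|$ and $V\theta^{\rho_k}\le\eps_k$. A {\sf hole} of level $k$ is a tile $M_{\rho_k}c^i_kv^{\rho_k+1}$. It is {\sf neutral} if $i=0$. Let $U_k$ be the concatenation of the neutral holes of levels $1,\dots,k$.

\smallskip
\emph{Step 3: the layout.} Fix a small $\eps>0$ and increasing integers $t_k\ge|U_k|/\eps+N^2$. By the Borel marker lemma there are Borel sets $Z_j=A_0\supset A_1\supset\cdots$ such that $A_k$ meets every orbit, and consecutive visits to $A_k$ are at least $4t_k$ steps apart for the map induced on $A_{k-1}$. Put
\[
D_k=A_k\setminus\bigcup_{l>k}\ \bigcup_{i=1}^{t_l}R^{-i}A_l .
\]
Every invariant measure satisfies $\nu(A_l)\le\nu(A_{l-1})/4t_l$. Therefore $\nu(D_k)\ge\frac23\nu(A_k)>0$ and $\nu(D_k)\to0$. The sets $D_k$ decrease, and $D_1$ contains none of the $t_k$ points that precede a point of $D_k$. We may assume that $\bigcap D_k=\emptyset$, and that each orbit visits each $D_k$ infinitely often in both directions.

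We identify the orbit of $z$ with $\Z$, and regard the $D_k$ as sets of times. Let $n<n'$ be consecutive in $D_1$, with $n'\in D_k\setminus D_{k+1}$. Place $U_k$ at the right end of $[n,n')$. Divide the rest of this interval, by a fixed rule, into slots of lengths $N$ and $N+1$. Let $C$ be the set of points where a slot begins. Let $f^*$ equal $\varphi[U_k]$ at the point where such a word $U_k$ begins, and zero elsewhere.

Holes occupy a proportion at most $\eps$ of each interval $[n,n')$. So $C$ has positive lower density on every orbit, and every ergodic measure of the induced map $R_C$ comes from an ergodic probability measure $\nu$ of $R$. Moreover,
\[
\frac{1-\eps}{N+1}\le\nu(C)\le\frac1N,\qquad \int|f^*|\,d\nu\le\eps\|\varphi\|_\infty .
\]
For $\eps$ small and $N$ large this has two consequences.

First, by Abramov's formula the entropies of $R_C$ are at most $h_0(N+1)/(1-\eps)<\log K$. Hochman's theorem \cite[Theorem 1.5]{ho} states that a Borel automorphism without periodic points, for which the supremum of the entropies is less than $\log K$, embeds on a full set in the full shift on $K$ symbols. We fix such an embedding of $R_C$. It assigns a label to each slot.

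Second, the function induced by $f-f^*$ on $C$ has mean $\int(f-f^*)\,d\nu/\nu(C)$, which lies in $(\tau_-,\tau_+)$. Applying Lemma~\ref{clip} to $R_C$, we find that $f$ is Borel cohomologous to
\[
g=f^*+\tau 1_C,\qquad\text{where }\ \tau:C\to\Gamma\cap[\tau_-,\tau_+].
\]

\smallskip
\emph{Step 4: filling the slots.} For $x\in\Sigma$ put
\[
E_x(m,n)=\sum_{m\le i<n}\big(\varphi(S^ix)-g(R^iz)\big)\in\Gamma .
\]
Between consecutive times $n<n'$ of $D_1$, we fill the slots from left to right with code tiles $W_1,W_2,\dots$ of the assigned labels and lengths. Let $e_i$ be $\varphi[W_1\cdots W_i]$ minus the sum of $\tau$ over the first $i$ slots. We give $W_{i+1}$ the sign $-$ if $e_i>0$, and the sign $+$ otherwise.

By \eqref{signs}, $e_{i+1}-e_i$ is zero or has the chosen sign. Also $|e_{i+1}-e_i|\le B-2V$. Hence $|e_i|\le B-2V$ for all $i$. By \eqref{dist}, the resulting point $x^0\in\Sigma$ satisfies
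\begin{equation}\label{rough}
|E_{x^0}(n,n')|\le B .
\end{equation}

\smallskip
\emph{Step 5: tuning the holes.} We obtain $x^k$ from $x^{k-1}$ by changing the contents of the holes of level $k$. We arrange that
\begin{equation}\label{fine}
|E_{x^k}(m,n)|\le2\eps_k\quad\text{if $m<m'$ are consecutive in $D_{k+1}$ and } n\in D_k\cap[m,m'].
\end{equation}
Let $m=n_0<\dots<n_s=m'$ be the times of $D_k$ in $[m,m']$. Each $[n_{i-1},n_i)$ contains exactly one hole of level $k$. Starting from $x^{k-1}$, we treat these holes from left to right, choosing the $i$-th content so that $|E(m,n_i)|\le\eps_k$.

To see that this is possible, note that before the $i$-th choice the current point agrees with $x^{k-1}$ on $[n_{i-1}-\rho_k,n_i)$. By \eqref{dist} its error satisfies
\[
|E(m,n_i)|\le\eps_k+|E_{x^{k-1}}(n_{i-1},n_i)|+\eps_k\le B+2 .
\]
Here we used \eqref{rough} if $k=1$, and \eqref{fine} for $k-1$ otherwise. So Lemma~\ref{tune} provides a suitable content, and we take the first one. Later choices do not affect $E(m,n_i)$, because $\varphi$ depends only on the past.

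Let $x^k$ be the result of making these changes in all the intervals $[m,m')$ at once. On $[m-\rho_k,m')$ it agrees with the point just constructed, so \eqref{dist} gives \eqref{fine}.

Each hole is changed at most once, so $x=\pi(z):=\lim x^k$ exists. The map $\pi$ is Borel and equivariant. If $n<m'$ in \eqref{fine}, then $[m,n)$ contains no hole of level greater than $k$. Hence $x$ also agrees on $[m-\rho_k,n)$ with the point constructed above, and $|E_x(m,n)|\le2\eps_k$.

For $n\in D_1$, let $n^{(k)}$ be the last time of $D_k$ not exceeding $n$. We have shown that $|E_x(n^{(k+1)},n^{(k)})|\le2\eps_k$. Any two times of $D_1$ have the same $n^{(k)}$ for large $k$. Therefore $|E_x(n,n')|\le4$ for all $n<n'$ in $D_1$. It follows that
\[
u(z)=\limsup_{n\to\infty,\ n\in D_1}E_x(0,n)
\]
is finite, and $\varphi\circ\pi-g=u-u\circ R$.

\smallskip
\emph{Step 6: injectivity.} By Step 1, the runs of $\pi(z)$ which are not hidden and have length at least $r$ are exactly the heads. Holes of all levels occur. So the lengths of the non-hidden runs form an infinite set, all but finitely many of whose elements lie in $\mathcal R_j$. Thus $\pi(z)$ determines $j$. The heads of length $r$ then locate the slots, and the code tiles give their labels. The labels determine the first point of $C$ on the forward orbit of $z$, and hence $z$.
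\end{proof}

\section{Equilibrium measures}\label{on}

In this section $\varphi$ and $\psi$ are H\"older functions on $\Sigma$ and $\Sigma'$ with $G(\varphi)=G(\psi)$. Their entropy spectra are $H_1$ and $H_2$, and their equilibrium measures are $\mu_\alpha$ and $\nu_\alpha$. For a Borel set $A$ of exponents, let $\Sigma_A$ be the Borel set of points which are generic for some $\mu_\alpha$ with $\alpha\in A$. Define $\Sigma'_A$ in the same way.

\begin{prop}\label{ornstein}
Suppose that $A$ lies in the interior of the domains of both spectra, and that $H_1=H_2$ and $H_1''=H_2''$ on $A$. Then $(\Sigma_A,S,\varphi)$ and $(\Sigma'_A,S,\psi)$ are isomorphic.
\end{prop}

Until the proof of the proposition we fix $\alpha\in A$, and write $\mu=\mu_\alpha$ and $\nu=\nu_\alpha$. By \eqref{formulas}, the two systems have the same entropy $h>0$, mean $\alpha$ and variance $\sigma^2$. On $\Omega=\Sigma\times\Sigma'\times\Gamma$ consider the homeomorphism
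\[
F(x,y,u)=\big(Sx,\ Sy,\ u+\varphi(x)-\psi(y)\big),
\]
and let $u_n=u+\varphi_n(x)-\psi_n(y)$. Let $\mathcal M_N$ be the set of $F^N$-invariant probability measures on $\Omega$ with marginals $\mu$ and $\nu$, with the weak topology. A measure $\lambda$ is {\sf tame} if $\int\log(1+|u|)\,d\lambda<\infty$. We will show that $\mathcal M_1$ is non-empty and that its generic element gives an isomorphism.

We write $D(\cdot\|\cdot)$ for relative entropy and $\Ent$ for Shannon entropy. We use Marton's coupling \cite{ma} of a measure on a finite product with a product measure. It treats the coordinates in order, and couples each one maximally given the previous ones. By Pinsker's inequality and the chain rule, for every $k$,
\begin{equation}\label{marton}
\E\,\#\{\text{disagreements among the first $k$ coordinates}\}\le\sqrt{k\,d_k/2},
\end{equation}
where $d_k$ is the relative entropy of the first $k$ coordinates.

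Let $\gamma_\ell$ be the normal law with mean $\ell\alpha$ and variance $\ell\sigma^2$. To compare Birkhoff sums with $\gamma_\ell$ we add an independent {\sf noise} $\xi$. If $\Gamma=\omega\Z$, it is uniform on $[0,\omega)$. If $\Gamma=\R$, it is a positive multiple of a variable with density proportional to $(\sin s/s)^4$. In that case it has finite variance, and its characteristic function has compact support. Constants may depend on the noise.

\begin{lema}\label{llt}
The following holds for large $\ell$, uniformly in the past $x^-=(x_i)_{i<0}$, in the word $w$ (possibly empty) and in $z\in\R$. Given $x^-$, the event $x_{[\ell,\ell+|w|)}=w$ has $\mu$-probability $(1+o(1))\mu[w]$. Given $x^-$ and this event,
\[
D\Big(\law\big(\varphi_{\ell+|w|}(x)-\varphi[w]+\xi+z\big)\,\Big\|\,\gamma_\ell\Big)\le C(1+z^2)\,\ell^{-1/5}.
\]
\end{lema}

\begin{proof}
On H\"older functions of the past define
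\[
\mathcal L_\tau g(x^-)=\E\big(e^{i\tau(\varphi(x)-\alpha)}g((Sx)^-)\,\big|\,x^-\big).
\]
This is a twisted normalized Ruelle operator for $S^{-1}$. We use two standard facts \cite[Chapter 4]{pp}.
\begin{itemize}
\item For complex $\tau$ near $0$, it has a simple analytic eigenvalue of the form $\exp(-\sigma^2\tau^2/2+O(\tau^3))$. The rest of its spectrum lies in a fixed disc of radius less than one.
\item For real $\tau$ with $\tau\Gamma\not\subset2\pi\Z$, its powers decay exponentially, uniformly on compact sets of such $\tau$.
\end{itemize}
Put $g_\tau=\mu[w]^{-1}\E\big(1_{[w]}\,e^{i\tau(\varphi_{|w|}-\varphi[w])}\,|\,x^-\big)$. By the Gibbs property and \eqref{dist}, its H\"older norm is bounded independently of $w$, for bounded complex $\tau$. Also $\int g_0\,d\mu=1$. So $\mathcal L_0^\ell g_0\to1$ exponentially fast, which is the first assertion.

The conditional characteristic function of $X=\varphi_{\ell+|w|}-\varphi[w]-\ell\alpha$ is $\mathcal L_\tau^\ell g_\tau/\mathcal L_0^\ell g_0$. For complex $\tau$ near $0$ it equals
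\[
\exp\big(-\ell\sigma^2\tau^2/2+O(\ell\tau^3)\big)\,(1+O(\tau)),
\]
up to an exponentially small error, and all the terms are analytic. By Cauchy's estimates, $\E X=O(1)$ and $\E X^2=\ell\sigma^2+O(1)$.

Now apply Fourier inversion. We integrate over the support of the characteristic function of $\xi$ if $\Gamma=\R$, and over $[-\pi/\omega,\pi/\omega]$ if $\Gamma=\omega\Z$. Away from $0$ the integrand is exponentially small. We obtain that the density $f$ of $Y=(X+\xi)/\sigma\sqrt\ell$ satisfies
\[
\sup|f-\mathfrak n|\le\delta:=C\ell^{-1/2},
\]
where $\mathfrak n$ is the standard normal density.

Define $s_0>0$ by $\mathfrak n(s_0)=\sqrt\delta$, so that $s_0=O(\sqrt{\log\ell})$. Then $\log(f/\mathfrak n)\le\sqrt\delta$ for $|s|\le s_0$, and $\log(f/\mathfrak n)\le s^2$ for $|s|>s_0$. Since $\E Y^2=1+O(1/\ell)$,
\[
\int f\log\frac f{\mathfrak n}\le\sqrt\delta+\E Y^2-\int_{-s_0}^{s_0}s^2f
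\le\sqrt\delta+O(1/\ell)+\int_{|s|>s_0}s^2\mathfrak n+\delta s_0^3=O(\ell^{-1/5}).
\]
Finally, translation by $z$ adds $(2z\E(X+\xi)+z^2)/2\ell\sigma^2$ to the relative entropy.
\end{proof}

The next lemma couples the two sequences of sums with an error that does not grow with time.

\begin{lema}\label{dyadic}
Let $N$ be large and $M=2^J$. Put $O_0=O_0'=0$, and for $1\le i\le M$ put
\[
O_i=\varphi_{iN}(x)+\xi_i,\qquad O'_i=\psi_{iN}(y)+\xi'_i ,
\]
where $x$ has law $\mu$, $y$ has law $\nu$, and the noises are independent copies of $\xi$. There is a coupling of the vectors $O$ and $O'$ such that, for $0\le j\le J$,
\[
\frac1{2^{J-j}}\sum_{i=0}^{2^{J-j}}\Prob\big(O_{2^ji}\ne O'_{2^ji}\big)\le C\,(2^jN)^{-1/10}.
\]
The constant $C$ does not depend on $N$ or $J$.
\end{lema}

\begin{proof}
It suffices to couple each vector in this way with the random walk whose steps have law $\gamma_N$.

Consider an increment of the vector $(O_{2^ki})_i$. Condition on the past of $x$ and on all the noises up to the start of this increment. These data determine the earlier increments. Lemma~\ref{llt} applies, with $w$ empty and $-z$ the noise at the start. By convexity and the chain rule, the relative entropy of $(O_{2^ki})_i$ with respect to the Gaussian walk is at most $C\,2^{J-k}(2^kN)^{-1/5}$.

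We change coordinates. The coordinate of level $J$ is $O_M$. For $k<J$, those of level $k$ are
\[
O_m-\tfrac12\big(O_{m-2^k}+O_{m+2^k}\big),\qquad m\text{ an odd multiple of }2^k.
\]
For the Gaussian walk these coordinates are independent. There are $2^{J-k}$ of level at least $k$, and they are in linear bijection with $(O_{2^ki})_i$.

Apply Marton's coupling in order of decreasing level. By \eqref{marton}, the expected number of disagreements of level $k$ is at most $C\,2^{J-k}(2^kN)^{-1/10}$. The values $O_{2^ji}$ depend only on the coordinates of levels $k\ge j$, and a coordinate of level $k$ affects at most $2^{k+1-j}$ of them. Summing over $k\ge j$ proves the lemma.
\end{proof}

We now turn couplings on a finite time interval into invariant measures. A {\sf plan} is a sequence $(\lambda_n)$ of probability measures on $\Omega$, with marginals $\mu$ and $\nu$, under which $u_0/\sqrt n$ and $u_n/\sqrt n$ tend to zero in probability. No invariance is assumed. An {\sf $n$-test} is a function of $(x_{[0,n)},y_{[0,n)},u_n)$ which is bounded by $1$ in absolute value and is $1$-Lipschitz in $u_n$.

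\begin{lema}\label{glue}
Let $(\lambda^j_n)_n$, $j\in\mathcal J$, be finitely many plans, and let $\eps>0$. There is $\delta>0$ such that the following holds for all large $n$, with $N=n+2\lceil\eps n\rceil$. If $p:\Sigma\to\mathcal J$ is locally constant and $\Ent_\mu(p\circ S^N\,|\,p)<\delta$, then there is a tame $\lambda\in\mathcal M_N$ such that
\[
\Big|\int\Psi_{p(x)}\,d\lambda-\sum_{j}\mu(p=j)\int\Psi_j\,d\lambda_n^j\Big|\le\eps
\]
for every family of $n$-tests $(\Psi_j)_{j\in\mathcal J}$.
\end{lema}

\begin{proof}
If $\Gamma=\R$, choose the noise with $\E|\xi|\le\eps/4$. Put $\ell=\lceil\eps n\rceil$ and $M=2^J$, and let $O,O'$ be as in Lemma~\ref{dyadic}. Let $I$ be uniform on $\{0,\dots,M-1\}$ and independent of everything else. We call a quantity \emph{small} if it tends to zero as $\delta\to0$ and $n,M\to\infty$, uniformly in $p$. We denote by $\bar d$ the transportation distance for the normalized Hamming metric on sequences of length $M$.

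\smallskip
\emph{Blocks.} The $i$-th block of length $N$ consists of $\ell$ symbols, a central word $w_i$ of length $n$, and $\ell$ more symbols. With new independent noises $\bar\xi_i$, put
\[
\bar O_i=\varphi_{iN+\ell+n}(x)+\bar\xi_i,\qquad b_i=\bar O_i-O_i-\varphi[w_i],\qquad c_i=O_{i+1}-\bar O_i .
\]
Let $X_i=(w_i,b_i,c_i)$, and let $a_i=b_i+\varphi[w_i]+c_i=O_{i+1}-O_i$ be its \emph{total}. Put $p_i=p(S^{iN+\ell}x)$ and $P=(p_i)_{i<M}$. Define $X'_i$ and $a'_i$ from $y$ in the same way.

Let $\mu_n$ and $\nu_n$ be the laws of words of length $n$. Put
\[
Q=\mu_n\otimes\gamma_\ell\otimes\gamma_\ell,\qquad Q'=\nu_n\otimes\gamma_\ell\otimes\gamma_\ell .
\]
Let $\kappa_a$ and $\kappa'_a$ be the conditional laws of $Q$ and $Q'$ given that the total is $a$.

Reveal $w_0,b_0,c_0,w_1,\dots$ in this order. For $(w_i,b_i)$, condition on the symbols before time $iN$ and on the noises up to $\xi_i$. For $c_i$, condition on the symbols before time $iN+\ell+n$ and on the noises up to $\bar\xi_i$. Lemma~\ref{llt}, convexity and the chain rule show that $\frac1MD(\law X\,\|\,Q^{M})$ is small. The same holds for $X'$ and $Q'$. Since $\Ent(P)\le\log|\mathcal J|+M\delta$, the quantity
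\[
\tfrac1M\,\E\,D\big(\law(X|P)\,\|\,Q^M\big)\le\tfrac1M D(\law X\,\|\,Q^{M})+\tfrac1M\Ent(P)
\]
is also small. Superadditivity and Pinsker's inequality give (a) below. The chain rule and \eqref{marton} give (b) and (c).
\begin{enumerate}
\item[(a)] The total variation distance from $\law(p_I,X_I)$ to $\law(p)\otimes Q$ is small.
\item[(b)] $\E\,\bar d\big(\law(X|O,P),\ \bigotimes_i\kappa_{a_i}\big)$ is small.
\item[(c)] $\E\,\bar d\big(\law(X'|O'),\ \bigotimes_i\kappa'_{a'_i}\big)$ is small.
\end{enumerate}

\smallskip
\emph{One block.} For $j\in\mathcal J$ we define a random map. Given $(w,b,c)$, draw $(\tilde w,U)$ from the law of $(y_{[0,n)},u_n)$ under $\lambda^j_n$, conditioned on $x_{[0,n)}=w$. The output is
\[
\big(\tilde w,\ \ b+\varphi[w]-\psi[\tilde w]-U,\ \ c+U\big).
\]
This map preserves the total.

Suppose that the input has law $Q$. Then $\tilde w$ has law $\nu_n$. The variables $b$ and $c$ are shifted by $-u_0+O(1)$ and by $u_n$. These shifts are independent of $(b,c)$ and are $o(\sqrt\ell)$ in probability. So the law of the output is within $o(1)$ of $Q'$ in total variation. If $\kappa^j_a$ denotes the image of $\kappa_a$, it follows that the $Q$-average of $\|\kappa^j_a-\kappa'_a\|_{TV}$ is small.

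\smallskip
\emph{The coupling.} Sample $x$ and its noises. Apply the random map with index $p_i$ to $X_i$, independently for each $i$, to get $(\tilde w_i,U_i)$ and an output $\tilde X_i$. Sample $O'$ from the coupling of Lemma~\ref{dyadic}, conditionally independent of all the rest given $O$.

Independent random maps of the coordinates do not increase $\bar d$. So by (b), the expected $\bar d$-distance from $\law(\tilde X|O,O',P)$ to $\bigotimes\kappa^{p_i}_{a_i}$ is small. By (a) and the one-block estimate, we may replace $\kappa^{p_i}_{a_i}$ by $\kappa'_{a_i}$. By Lemma~\ref{dyadic}, $\Prob(a_I\ne a'_I)$ is small, so we may replace $\kappa'_{a_i}$ by $\kappa'_{a'_i}$. Together with (c), this shows that
\[
\E\,\bar d\big(\law(\tilde X|O,O',P),\ \law(X'|O')\big)\quad\text{is small.}
\]
Given $(O,O',P)$, use an optimal coupling of these two laws to sample $X'$ from $\tilde X$. Then $X'$ has its original law. Finally, sample $y$ and its noises from their conditional law given $X'$. In particular, $y$ has law $\nu$.

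Outside an event of small probability, $O_I=O'_I$ and $X'_I=\tilde X_I$. In that case $\bar O_I-\bar O'_I=U_I$, that is,
\begin{equation}\label{match}
\varphi_{IN+\ell+n}(x)-\psi_{IN+\ell+n}(y)=U_I+(\bar\xi'_I-\bar\xi_I).
\end{equation}
If $\Gamma=\R$, then $\E|\bar\xi'_I-\bar\xi_I|\le\eps/2$. If $\Gamma=\omega\Z$, then \eqref{match} forces $\bar\xi'_I-\bar\xi_I\in\Gamma\cap(-\omega,\omega)=\{0\}$.

Let $\lambda^{(M)}$ be the law of $F^{IN+\ell}(x,y,0)$. Its marginals are $\mu$ and $\nu$. By (a) and \eqref{match}, it satisfies the inequality of the lemma when $\delta$ is small and $n,M$ are large.

\smallskip
\emph{The limit.} Fix $\delta$, $n$ and $p$. For $j\ge0$ let $I_j=2^j\lfloor I/2^j\rfloor$. If $O_{I_j}=O'_{I_j}$, then
\[
|\varphi_{IN+\ell}(x)-\psi_{IN+\ell}(y)|\le|\xi_{I_j}|+|\xi'_{I_j}|+2^jN(\|\varphi\|_\infty+\|\psi\|_\infty),
\]
with the convention $\xi_0=\xi_0'=0$. Lemma~\ref{dyadic} and Chebyshev's inequality give
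\[
\lambda^{(M)}\big(|u|>C2^jN\big)\le C2^{-j/10}
\]
for all $j$ and $M$. So the measures $\lambda^{(M)}$ are tight, and every limit $\lambda$ as $M\to\infty$ is tame. Such a limit is $F^N$-invariant, because $I$ is uniform. The inequality passes to the limit, since $\Psi_{p(x)}$ is bounded and continuous.
\end{proof}

\begin{lema}\label{dense}
The set $\mathcal M_1$ is non-empty. For every $\eta>0$, it has a dense subset of tame measures $\lambda$, each satisfying $\lambda(y_0\ne\chi(x))<\eta$ for some locally constant function $\chi$ on $\Sigma$.
\end{lema}

\begin{proof}
Couple $\varphi_n(x)$ and $\psi_n(y)$ monotonically and put $u=0$. By the central limit theorem this is a plan. Lemma~\ref{glue} gives an element of some $\mathcal M_N$, and the average of its first $N$ images under $F$ lies in $\mathcal M_1$.

Now fix $\lambda\in\mathcal M_1$ and a small $\eps>0$. Let $f_1,\dots,f_k:\Omega\to[-1,1]$ be $1$-Lipschitz in $u$ and depend on finitely many coordinates of $x$ and $y$. Such functions define the weak topology. Put $A_nf=\frac1n\sum_{i<n}f\circ F^i$. By \eqref{dist}, the triple $(x_{[0,n)},y_{[0,n)},u_n)$ determines $u_i$ up to $O(\theta^i)$ for $0\le i\le n$. So each $A_nf_s$ is uniformly within $o(1)$ of an $n$-test.

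\smallskip
\emph{Step 1: a block code.} Both measures have entropy $h>0$. By the Shannon--McMillan--Breiman theorem we can choose $m=m(n)\le n$, with $m/n\to1$ slowly, and numbers $K_n\to\infty$ with the following two properties.
\begin{itemize}
\item There are sets $\mathcal W$ and $\mathcal W'$, each of at most $K_n$ words of length $m$, with $\mu_m(\mathcal W)\to1$ and $\nu_m(\mathcal W')\to1$.
\item Outside a set of $\mu$-measure $o(1)$, all cylinders of length $n$ have measure $o(1/K_n)$.
\end{itemize}

Each pair $(w,w')\in\mathcal W\times\mathcal W'$ defines a cell $[w]\times[w']\times\Gamma$. We multiply $\lambda$ by a non-negative constant on each cell, and leave it unchanged outside the cells. We require that this preserve the laws of $x_{[0,m)}$ and of $y_{[0,m)}$, and the integrals of
\[
A_mf_1,\ \dots,\ A_mf_k\quad\text{and}\quad\min\big(1,(|u_0|+|u_m|)/\sqrt m\big).
\]
These are at most $2K_n+k+1$ linear conditions. By Carath\'eodory's theorem there is a solution $\tilde\lambda$ which charges at most $2K_n+k+1$ cells. Since $\lambda$ is invariant, the first $k$ integrals equal $\int f_s\,d\lambda$, and the last one tends to zero.

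Let $(w,w',U)$ have the law of $(x_{[0,m)},y_{[0,m)},u_m)$ under $\tilde\lambda$. We extend $w$ to a point $x$ of law $\mu$ and $w'$ to a point $y$ of law $\nu$, and we define $u$ by $u_m=U$. Let $\lambda_n$ be the law of $(x,y,u)$.

For $w\in\mathcal W$ the extension is chosen as follows. Cut an interval of length $\mu[w]$ into subintervals in two ways. The first follows the measures of the words of length $n$ that extend $w$. The second follows the $\tilde\lambda$-measures of the cells $(w,w')$, with a last piece for $w'\notin\mathcal W'$. A uniform point of the interval couples $x_{[0,n)}$ with $w'$.

Over all $w$, the second subdivisions have $O(K_n)$ endpoints. So the words of length $n$ whose intervals contain such an endpoint have total measure $o(1)$. Hence there is a map $\Phi$ on words such that
\[
\lambda_n\big(y_{[0,m)}=\Phi(x_{[0,n)})\big)\to1 .
\]
The triple $(w,w',U)$ determines $u_0$ up to $O(1)$. Moreover $u_n-u_m=O(\sqrt{n-m})$ in probability, because $\varphi$ and $\psi$ have the same mean. So $(\lambda_n)$ is a plan, and $\int A_nf_s\,d\lambda_n\to\int f_s\,d\lambda$.

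Apply Lemma~\ref{glue} to this single plan, and fix a large $n$. We get $\lambda^*\in\mathcal M_N$, with $m\geq(1-O(\eps))N$. For $j\in\Z/N\Z=\{0,\dots,N-1\}$, let $\chi_j(x)$ be the symbol in position $j$ of $\Phi(x_{[-j,n-j)})$ if $j<m$, and a fixed symbol otherwise. Put $\lambda^j=F^j_*\lambda^*$. Then
\begin{equation}\label{phase}
\frac1N\sum_j\int f_s\,d\lambda^j=\int f_s\,d\lambda+O(\eps),\qquad
\frac1N\sum_j\lambda^j\big(y_0\ne\chi_j(x)\big)=O(\eps).
\end{equation}
Here and below the constants in $O(\eps)$ are absolute.

\smallskip
\emph{Step 2: reading the phase from $x$.} The code $\chi_j$ needs to know $j$. To remove this dependence, regard each $\lambda^j$ as a constant sequence. It is a plan, because under $\lambda^j$ the variables $u_i$ have only finitely many laws. Apply Lemma~\ref{glue} to these $N$ plans. It gives $\delta$, a large $n'$, and $N'=n'+2\lceil\eps n'\rceil$.

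By Rokhlin's lemma and approximation by clopen sets, there are locally constant functions $p:\Sigma\to\Z/N\Z$ with $\mu(p\circ S\ne p+1)$ arbitrarily small. We choose one such that
\[
\Ent_\mu(p\circ S^{N'}|\,p)<\delta,\qquad \mu\big(p\circ S^i=p+i\ \text{ for all }0\le i\le N'\big)>1-\eps .
\]
Let $\lambda^{**}\in\mathcal M_{N'}$ be the resulting tame measure. We test it against the functions $A_{n'}f_s$, and against the $n'$-tests
\[
\Psi_j=\frac1{n'}\,\#\big\{N\le i<n'-N:\ y_i\ne\chi_{j+i}(S^ix)\big\}.
\]
Since $F^i_*\lambda^j=\lambda^{j+i}$, the integrals of these functions with respect to $\lambda^j$ tend to the averages in \eqref{phase} as $n'\to\infty$. Therefore the tame measure $\lambda'=\frac1{N'}\sum_{i<N'}F^i_*\lambda^{**}\in\mathcal M_1$ satisfies
\[
\int f_s\,d\lambda'=\int f_s\,d\lambda+O(\eps),\qquad \lambda'\big(y_0\ne\chi_{p(x)}(x)\big)=O(\eps).
\]
As $\eps$ is arbitrary, the lemma follows.
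\end{proof}

\begin{proof}[Proof of Proposition~\ref{ornstein}]
We now let $\alpha\in A$ vary, and write $\mathcal M(\alpha)$ for $\mathcal M_1$. Fix a complete metric for the weak topology on the probability measures on $\Omega$. Each $\mathcal M(\alpha)$ is closed, and $\{(\alpha,\lambda):\lambda\in\mathcal M(\alpha)\}$ is Borel. The tame measures form a $\sigma$-compact set.

Let $\mathcal U_k$ be the set of $\lambda$ for which there are locally constant functions $\chi$ and $\chi'$ with
\[
\lambda(y_0\ne\chi(x))<1/k\qquad\text{and}\qquad\lambda(x_0\ne\chi'(y))<1/k .
\]
Each of the two conditions is open. By Lemma~\ref{dense} and symmetry, each is dense in $\mathcal M(\alpha)$. The tame measures are also dense. Hence the tame measures in $\mathcal U_k\cap\mathcal M(\alpha)$ are dense in $\mathcal M(\alpha)$.

The Arsenin--Kunugui theorem \cite[Theorem 18.18]{ke} states that a Borel subset of a product with non-empty $\sigma$-compact sections has a Borel selection. A relatively open subset of a $\sigma$-compact metric space is $\sigma$-compact. So we can choose inductively, as Borel functions of $\alpha$, tame measures $\lambda_k(\alpha)\in\mathcal M(\alpha)$ and radii $r_k(\alpha)\in(0,1/k)$ with the following property. The closed ball with this centre and radius lies in $\mathcal U_k$ and in the preceding open ball. The limit $\lambda(\alpha)$ is Borel in $\alpha$ and belongs to $\mathcal M(\alpha)\cap\bigcap_k\mathcal U_k$.

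Under $\lambda(\alpha)$, each of $x$ and $y$ is almost surely a function of the other, say $y=\pi(x)$ and $x=\pi'(y)$. Let $u(x)$ be the least median of the conditional law of $u$ given $x$. By $F$-invariance, almost surely
\begin{equation}\label{final}
\pi'(\pi x)=x,\qquad\pi(Sx)=S\pi(x),\qquad u(Sx)=u(x)+\varphi(x)-\psi(\pi x).
\end{equation}

A point $x\in\Sigma_A$ determines its exponent $\alpha$. The conditional law given $x$ is the weak limit of $\lambda(\alpha)(\,\cdot\,|\,x_{[-n,n]})$. So $\pi$ and $u$ are Borel maps on a Borel subset of $\Sigma_A$, and likewise $\pi'$ on $\Sigma'_A$. Keep the points $x$ such that, along the whole orbit, these maps are defined, $\pi$ takes values in $\Sigma'_A$, and \eqref{final} holds. This set has measure one for every $\mu_\alpha$ with $\alpha\in A$, and its image has measure one for every such $\nu_\alpha$. These are all the ergodic measures on $\Sigma_A$ and $\Sigma'_A$.
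\end{proof}

\section{The classification}\label{class}

We keep the notation $\varphi,\psi,H_1,H_2$, and argue with the entropy spectra. For cookie-cutter maps this is equivalent to arguing with $L_i=H_i/\alpha$. Indeed, if $H_1\le H_2$, then at an interior point of contact the first derivatives agree. So there $H_1''=H_2''$ if and only if $L_1''=L_2''$.

\begin{proof}[Proof of Corollary~\ref{C}]
Let $\pi$ be an embedding. Then $\pi_*\mu_\alpha$ is an ergodic measure on $(\Sigma')^\circ$ with entropy $H_1(\alpha)$ and mean $\alpha$. This gives (1). If $H_1(\alpha)=H_2(\alpha)$, then $\pi_*\mu_\alpha=\nu_\alpha$, and (2) follows from Lemma~\ref{necessary} and \eqref{formulas}. This direction does not use the equality of the groups.

Conversely, assume (1) and (2), and let $A$ be the set of interior points of contact. Proposition~\ref{ornstein} embeds $\Sigma_A$ in $\Sigma'_A$.

Let $\mu$ be an ergodic measure on $\Sigma^\circ\setminus\Sigma_A$, with mean $\alpha$. If $\alpha\in A$, then $\mu\neq\mu_\alpha$ and $h(\mu)<H_1(\alpha)$. If $\alpha\notin A$, then $H_1(\alpha)<H_2(\alpha)$. In both cases $h(\mu)<H_2(\alpha)$. After the normalization of Section~\ref{inv}, Theorem~\ref{B} embeds $\Sigma^\circ\setminus\Sigma_A$ in $\Sigma'$.

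The images of these measures are non-atomic, have interior means, and lie strictly below the graph of $H_2$. So a full subset of $\Sigma^\circ\setminus\Sigma_A$ is mapped into $(\Sigma')^\circ\setminus\Sigma'_A$. The two embeddings together give the required one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
An isomorphism $\pi$ gives embeddings in both directions. So $H_1=H_2$ and $\pi_*\mu_\alpha=\nu_\alpha$. The groups of periods agree by Lemma~\ref{necessary}.

Conversely, if the spectra and the groups agree, Corollary~\ref{C} gives embeddings $\pi$ and $\pi'$ in the two directions. The preimage of a full set under an embedding is full. So the points at which all the alternating compositions of $\pi$ and $\pi'$ are defined form full sets, and $\pi$ and $\pi'$ inject these sets into each other.

The Cantor--Bernstein construction gives a Borel bijection between these two sets. It equals $\pi$ on an invariant Borel set, and the inverse of $\pi'$ on the complement. The cohomological equation holds on each of the two pieces, so this bijection is an isomorphism.
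\end{proof}

\begin{obs}\label{conformal}
Theorem~\ref{A} and Corollary~\ref{C} hold for mixing $C^{1+\epsilon}$ conformal repellers, with the group of periods computed in a Markov coding. The boundary of a Markov partition is closed, forward invariant, and null for the equilibrium measures. The coding is one-to-one over the orbits that avoid it. So Proposition~\ref{ornstein} passes to the natural extensions of the repellers.

In Section~\ref{below}, choose $q$ to code a point outside the boundary. Every orbit in the image of the embedding accumulates on $q$ in forward time, so it avoids the boundary. Hence Theorem~\ref{B} also passes to the repellers, and the two proofs above apply unchanged.
\end{obs}

\begin{eje}[Inflection points are not detected by the measure]\label{ex}
Let $t=t_\alpha$, and let $P=H(\alpha)-t\alpha$ be the pressure of $-t\log|T'|$. From \eqref{formulas} we get the formula behind the concavity criterion of \cite{ik},
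\[
L''(\alpha)=\frac{2P\sigma^2-\alpha^2}{\sigma^2\alpha^3}.
\]
Let $T$ have three linear branches, whose slopes have logarithms $1$, $100$ and $100+\sqrt2$. At $t=0$ we have $P=\log3$, $\alpha=67.47\ldots$ and $\sigma^2=2209.5\ldots$, so $2P\sigma^2>4800>\alpha^2$. As $t\to-\infty$, the variance decays exponentially while $P$ grows linearly. Hence $L''$ changes sign at some $\alpha_0>67$, with parameter $t_0<0$.

Let $\tilde T$ be a linear cookie-cutter map with $\log|\tilde T'|=2\alpha_0-\log|T'|$ on corresponding branches. It exists because these numbers exceed $32$. Both maps have group of periods $\Z\times\R$. The Bernoulli measure $\mu_{\alpha_0}$ is also the equilibrium measure of $\tilde T$ with parameter $-t_0$, and it has the same entropy, exponent and variance for both maps. By Proposition~\ref{ornstein} with $A=\{\alpha_0\}$, the two derivatives are isomorphic over this measure.

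However, the pressure for $\tilde T$ is $H(\alpha_0)+t_0\alpha_0$, which is less than the pressure $H(\alpha_0)-t_0\alpha_0$ for $T$. So $\alpha_0$ is an inflection point of the spectrum of $T$, while the spectrum of $\tilde T$ has negative second derivative at $\alpha_0$.
\end{eje}

\end{document}
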